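\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\End}{End}

\title{Classification of electromagnetic media\\ with no dispersion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be the space of covectors of 4-dimensional spacetime. A local linear electromagnetic medium is an endomorphism of $\Lambda^2V$, and is said to have no dispersion equation if its Fresnel quartic vanishes identically. We find all such media, real or complex, with no symmetry or genericity assumptions. They fall into six explicit classes, so that the three classes of Lindell and Favaro are not exhaustive. The variety of these media has five irreducible components, of dimensions $17$, $19$, $21$, $22$, $22$. We also solve the problem for complex skewon-free media in dimension five and, near generic backgrounds, for nonlinear Lagrangians in dimension four.
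\\[1mm]
\noindent MSC 2020: 78A25, 35Q61, 14M15, 15A75.
\\[1mm]
\noindent Keywords: Premetric Electrodynamics, Fresnel Surface, Tamm--Rubilar Tensor, Skewon, Quadratic Complex.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns Maxwell's equations in a homogeneous local linear medium,
\begin{equation}
dF=0,\qquad dG=0,\qquad G=\kappa F.
\label{Max}
\end{equation}
Here $F$ and $G$ are 2-forms on $\mathbb R^4$, and $\kappa$ is an arbitrary endomorphism of $\Lambda^2V$, where $V$ is the space of covectors. No metric is assumed, so the medium has 36 parameters \cite{HO}. After a choice of volume form, the wedge product becomes a scalar product $\langle\cdot,\cdot\rangle$ on $\Lambda^2V$. We denote by $\kappa^t$ the adjoint of $\kappa$. Scalar operators are called \emph{axions}, and $\kappa$ is called \emph{skewon-free} if $\kappa^t=\kappa$.

A plane wave with wave covector $q$ has amplitude $F=q\wedge a$, where
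\begin{equation}
q\wedge\kappa(q\wedge a)=0.
\label{wave}
\end{equation}
Thus $a$ belongs to the right kernel of the bilinear form
$$
g_q(x,y)=\langle q\wedge x,\ \kappa(q\wedge y)\rangle ,
$$
to which axions do not contribute. Since $q$ lies in both kernels of $g_q$, the adjugate matrix factorises as $\adj g_q=\Delta(q)\,q\otimes q$. Nonzero waves exist precisely when the \emph{dispersion equation} $\Delta(q)=0$ holds. The quartic $\Delta$ was computed by Obukhov, Fukui and Rubilar \cite{OFR}. Its coefficients form the Tamm--Rubilar tensor, and its zero locus is the Fresnel surface. For skewon-free media, $g$ is the Monge metric of a quadratic line complex in $\mathbb P^3$, and the Fresnel surface is the Kummer surface of this complex \cite{BFIH,FH}.

A basic inverse problem is to describe the media for which $\Delta$ degenerates in a prescribed way. The absence of birefringence was studied by L\"ammerzahl and Hehl \cite{LH}. In the skewon-free case, media with a single Lorentzian light cone were determined by Favaro and Bergamin \cite{FB}, see also \cite{Dahl1}, and media with two light cones were studied by Dahl \cite{Dahl2}. We consider the extreme degeneration
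$$
\Delta\equiv0,
$$
which is a system of 35 cubic equations for the 36 entries of $\kappa$. Its solutions are known as \emph{media with no dispersion equation}. Their systematic study was undertaken by Lindell and Favaro \cite{LF}. For $S,P\in\End V$ we write
$$
S_*(x\wedge y)=Sx\wedge y+x\wedge Sy,\qquad \Lambda^2P\,(x\wedge y)=Px\wedge Py .
$$
In what follows $\alpha$ and $\rho$ are arbitrary scalars.

\medskip

\noindent{\bf Known classes \cite{LF}}: {\it The following media have no dispersion equation:}
\begin{enumerate}
\item {\it skewon-axion media, $\kappa=\alpha+S_*$, see also \cite{HO};}
\item {\it P-axion media, $\kappa=\alpha+\rho\,\Lambda^2P$ with $P$ invertible, see also \cite{LBF};}
\item {\it media such that $\rk(\kappa-\alpha)\le2$.}
\end{enumerate}

To our knowledge, no complete list of solutions has been established. We prove that exactly three further classes are needed.

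\medskip

\noindent{\bf Complete list (Theorem \ref{main})}: {\it A real or complex medium has no dispersion equation if and only if it belongs to one of the classes 1--3, or to one of the following:}
\begin{enumerate}
\setcounter{enumi}{3}
\item {\it $\ker(\kappa-\alpha)\supseteq e\wedge V$ for some nonzero $e\in V$;}
\item {\it $\im(\kappa-\alpha)\subseteq e\wedge V$ for some nonzero $e\in V$;}
\item {\it $\kappa F=\alpha F+S_*F+\langle e^1\wedge e^2,F\rangle\,\Phi$, where $e^1,e^2\in V$ are independent, $\im S\subseteq\spn(e^1,e^2)$, and $\Phi\in\Lambda^2V$ is arbitrary.}
\end{enumerate}

Classes 4 and 5 are elementary, and contain the familiar media of zero permittivity. Class 6 appears to be new. Our main assertion is that nothing else occurs.

Section \ref{sec:ex} verifies the six classes, and exhibits a uniaxial medium which belongs to class 6 only. In Section \ref{sec:pol} we show that, for $\kappa$ or $\kappa^t$, equation (\ref{wave}) has a solution $a$ which is linear in $q$. Media with this property are parametrised in Section \ref{sec:lin}. The classification is obtained in Section \ref{sec:class}, where we also find the irreducible components, and treat five-dimensional skewon-free media and nonlinear Lagrangians. No computer algebra is used.

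\section{Examples}\label{sec:ex}

Since $\Delta$ is a polynomial, it vanishes identically as soon as (\ref{wave}) has a solution with $q\wedge a\ne0$ for generic $q$. To pass to vector notation we set
\begin{align*}
F&=B_1\,dy\wedge dz+B_2\,dz\wedge dx+B_3\,dx\wedge dy+(E_1dx+E_2dy+E_3dz)\wedge dt,\\
G&=D_1\,dy\wedge dz+D_2\,dz\wedge dx+D_3\,dx\wedge dy-(H_1dx+H_2dy+H_3dz)\wedge dt.
\end{align*}

\noindent{\bf Example 1: classes 1 and 2.} If $S$ or $P$ is scalar, then $\kappa$ is an axion and $g\equiv0$. Otherwise one can take $a=Sq$ and $a=P^{-1}q$, respectively, because
$$
S_*(q\wedge Sq)=q\wedge S^2q,\qquad \Lambda^2P\,(q\wedge P^{-1}q)=-q\wedge Pq .
$$

\noindent{\bf Example 2: class 3.} Here $\rk g_q\le2$, so that $\adj g_q=0$.

\medskip

\noindent{\bf Example 3: classes 4 and 5.} In class 4 one can take $a=e$. The subspace $e\wedge V$ equals its orthogonal complement, so $\kappa$ is in class 5 if and only if $\kappa^t$ is in class 4. Replacing $\kappa$ by $\kappa^t$ transposes $g_q$ and preserves $\Delta$. For $e=dt$ and $\alpha=0$ the two classes read
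$$
{\bf D}=X{\bf B},\quad {\bf H}=Y{\bf B}\qquad\text{and}\qquad {\bf D}=0,\quad {\bf H}=X{\bf E}+Y{\bf B},
$$
with arbitrary $3\times3$ matrices $X,Y$.

\medskip

\noindent{\bf Example 4: class 6.} If $S=0$, the medium is in class 3. Otherwise $S$ is not scalar, and $a=Sq$ still solves (\ref{wave}), since $e^1\wedge e^2\wedge Sq=0$.

\medskip

\noindent{\bf Example 5: a medium outside classes 1--5.} Consider the uniaxial constitutive law
$$
\begin{array}{lll}
D_1=\lambda B_1,& D_2=\lambda B_2,& D_3=\lambda'B_3,\\[1mm]
H_1=-\mu E_1,& H_2=-\mu E_2,& H_3=-\mu'E_3+\nu B_3 .
\end{array}
$$
It belongs to class 6, with $e^1=dz$, $e^2=dt$, $\alpha=\lambda+\mu-\mu'$ and
$$
S\,dx=S\,dy=0,\qquad S\,dz=(\mu'-\mu)\,dz,\qquad S\,dt=(\mu'-\lambda)\,dt .
$$
Every function $\psi(t,x,y,z)$ gives a solution of (\ref{Max}),
\begin{align*}
F&=d\big[(\mu'-\mu)\psi_z\,dz+(\mu'-\lambda)\psi_t\,dt\big],\\
G&=d\big[\lambda(\mu'-\mu)\psi_z\,dz+\mu(\mu'-\lambda)\psi_t\,dt\big].
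\end{align*}
Suppose that $\lambda,\lambda',\mu,\mu'$ are distinct and $\nu\neq0$. The eigenvalues of $\kappa$ are $\lambda,\lambda,\mu,\mu,\lambda',\mu'$. None is triple, which excludes classes 3, 4 and 5. The simple eigenvalue $\lambda'$ has the eigenvector
$$
F_0=dx\wedge dy+\frac{\nu}{\mu'-\lambda'}\,dz\wedge dt,\qquad F_0\wedge F_0\neq0 .
$$
This excludes classes 1 and 2. Indeed, the eigenvalues of $S_*$ are the sums $s_i+s_j$, $i<j$, of eigenvalues of $S$. If $S_*F_0=(s_1+s_2)F_0$ and $F_0\wedge F_0\ne0$, then $2(s_1+s_2)=\tr S$, so that $s_1+s_2=s_3+s_4$ is a multiple eigenvalue. For $\Lambda^2P$ the same argument applies, with products and $\det P$ in place of sums and $\tr S$.

\section{Polarisations of a medium}\label{sec:pol}

Let $V$ be a real or complex vector space of any dimension $n$. A \emph{medium} is a bilinear form $\chi$ on $\Lambda^2V$, and it is \emph{skewon-free} if $\chi$ is symmetric. We set
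$$
g_q(x,y)=\chi(q\wedge x,\ q\wedge y),
$$
and say that $\chi$ has \emph{no dispersion equation} if $\rk g_q\le n-2$ for all $q$. For $n=4$ we recover the previous setting by writing $\chi(F,F')=\langle F,\kappa F'\rangle$.

The identity $g\equiv0$ means that $\chi(u\wedge x,w\wedge y)$ is skew-symmetric in $u,w$, and hence in all four arguments. Therefore $g$ determines $\chi$ up to an element of $\Lambda^4V^*$. Such elements will again be called axions.

\begin{definition}
A \emph{polarisation} of a medium is a homogeneous polynomial map $a\colon V\to V$ such that $q\wedge a(q)\not\equiv0$ and $g_q(\,\cdot\,,a(q))\equiv0$.
\end{definition}

We shall use two standard facts about polynomials in $q$.
\begin{itemize}
\item A matrix of generic rank one, whose entries are homogeneous of the same degree, is the tensor product of two homogeneous polynomial vectors. This follows from unique factorisation.
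\item Let $n\ge3$. If a homogeneous polynomial map $Y\colon V\to\Lambda^2V$ satisfies $q\wedge Y(q)\equiv0$, then $Y=q\wedge a$ for a homogeneous polynomial map $a$. This is the exactness of the Koszul complex.
\end{itemize}
The next proof shares a fixed total degree between the left and right kernels. This device is borrowed from the theory of linear spaces of matrices of low rank \cite{EH}.

\begin{theorem}\label{deg}
Let $n=4$, and let $\kappa$ have no dispersion equation. Then $\kappa$ and $\kappa^t$ possess polarisations $a$ and $b$ with $\deg a+\deg b\le2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{deg}]
Let $r\le2$ be the generic rank of $g_q$. For $r=0$ any nonzero constants $a,b$ will do.

For $r=1$ we have $g_q=\xi_q\otimes\eta_q$, where the degrees of $\xi$ and $\eta$ add up to 2. Since $\xi_q(q)=\eta_q(q)=0$, neither factor is constant, so both are linear. Choose independent $e^1,e^2$ with $\eta_q(e^1)\not\equiv0$. Then $a=\eta_q(e^1)e^2-\eta_q(e^2)e^1$ is a polarisation of degree one. The polarisation $b$ is built from $\xi$ in the same way.

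For $r=2$, the matrix of $2\times2$ minors of $g_q$ has degree 4 and generic rank one. Identifying $\Lambda^2V^*$ with $\Lambda^2V$, we write it as $X(q)\otimes Y(q)$, where $\deg X+\deg Y=4$. For generic $q$ the bivectors $X(q)$ and $Y(q)$ represent the left and right kernels of $g_q$, which are 2-dimensional and contain $q$. Hence $q\wedge X=q\wedge Y=0$, so that $X=q\wedge b$ and $Y=q\wedge a$. These $a$ and $b$ are the required polarisations.
\end{proof}

Skewon-free media have an additional property. We use the same letter for a nonzero decomposable bivector, the 2-dimensional subspace it represents, and the corresponding line in $\mathbb P(V)$.

\begin{lemma}\label{sing}
Let $\chi$ be skewon-free, let $q$ be a point where $\rk g_q$ is maximal, and let $\ell=q\wedge a\ne0$ with $a\in\ker g_q$. Then $\chi(q'\wedge x,\ell)=0$ for all $q'\in\ell$ and $x\in V$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{sing}]
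For $q'=q$ this is the hypothesis. Near $q$ the kernels form a vector bundle, so $a$ extends to a local section of it. Differentiating $\chi(q\wedge a,q\wedge a)=0$ in the direction $x$ gives
$$
\chi(x\wedge a,\ell)+\chi(q\wedge\partial_xa,\ell)=0 .
$$
The second term vanishes, which proves the statement for $q'=a$.
\end{proof}

\section{Media with a linear polarisation}\label{sec:lin}

In this section $n=4$. The map $q\mapsto q\wedge Aq$ is nonzero precisely when $A\in\End V$ is not scalar. For such $A$, and a polynomial $f(t)=\sum c_kt^k$, we introduce the subspace
$$
I_A=\spn\{q\wedge Aq:\ q\in V\}\subseteq\Lambda^2V
$$
and the operator
\begin{equation}
\kappa_{A,f}(x\wedge y)=\sum_{k\ge1}c_k\sum_{i+j=k-1}A^ix\wedge A^jy .
\label{kAf}
\end{equation}
For $x=q$, $y=Aq$, the terms of the inner sum with $i\geq1$ cancel by skew-symmetry. Thus
\begin{equation}
\kappa_{A,f}(q\wedge Aq)=q\wedge f(A)q .
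\label{tele}
\end{equation}

\begin{theorem}\label{lin}
Let $A$ be non-scalar. The map $a=Aq$ is a polarisation of $\kappa$ if and only if $\kappa$ agrees with $\kappa_{A,f}$ on $I_A$, for some polynomial $f$ whose degree is less than that of the minimal polynomial of $A$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{lin}]
Sufficiency follows from (\ref{tele}). Conversely, if $q\wedge\kappa(q\wedge Aq)\equiv0$, then
\begin{equation}
\kappa(q\wedge Aq)=q\wedge Bq
\label{AB}
\end{equation}
for some $B\in\End V$. By (\ref{tele}), it suffices to show that $B$ is a polynomial in $A$.

Both sides of (\ref{AB}) are linear in the symmetric matrix $X=qq^\top$. Identifying bivectors with skew-symmetric matrices, we obtain $\kappa(XA^\top-AX)=XB^\top-BX$ for every symmetric $X$. In particular,
\begin{equation}
X=X^\top,\quad AX=XA^\top\qquad\Longrightarrow\qquad BX=XB^\top .
\label{sym}
\end{equation}
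By a theorem of Frobenius, every square matrix is conjugate to its transpose by an invertible symmetric matrix over the same field, see \cite{TZ}. Apply this to the restriction of $A$ to an invariant subspace $U$. We get a matrix $X\in S^2U\subseteq S^2V$ with image $U$ which satisfies the premise of (\ref{sym}). Hence
$$
BU=\im BX=\im XB^\top\subseteq U .
$$
For $U=V$ the matrix $X$ is invertible, and $AX$ also satisfies the premise of (\ref{sym}). Therefore $BAX=AXB^\top=ABX$, that is, $BA=AB$.

An operator which commutes with $A$ and preserves all its invariant subspaces is a polynomial in $A$ \cite{BF}. We recall the argument. Decompose $V$ into cyclic subspaces with generators $v_1,\dots,v_s$, the annihilator of $v_1$ being the minimal polynomial. Then $Bv_1=f(A)v_1$ and $B(v_1+v_i)=f_i(A)(v_1+v_i)$, $i>1$, for some polynomials $f,f_i$. Comparing components gives $f_i(A)=f(A)$ and $Bv_i=f(A)v_i$. Since $B$ commutes with $A$, we conclude that $B=f(A)$. It remains to reduce $f$ modulo the minimal polynomial.
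\end{proof}

\noindent{\bf Remark.} A form $\omega\in\Lambda^2V^*$ annihilates $I_A$ if and only if
\begin{equation}
\omega(Ax,y)=\omega(x,Ay).
\label{self}
\end{equation}
For such a form, $\omega(A^iv,A^jv)$ is both symmetric and skew-symmetric in $i,j$. Thus $\omega$ vanishes on every cyclic subspace of $A$.

\section{Classification results}\label{sec:class}

In dimension four the classification proceeds in three steps.
\begin{itemize}
\item Theorem \ref{deg} reduces the problem to media with a linear polarisation $Aq$.
\item Theorem \ref{lin} determines $\kappa$ on $I_A$, and leaves it arbitrary on a complement.
\item The subspace $I_A$ is found from (\ref{self}). Only the degrees of the invariant factors of $A$ are needed, so the real and complex cases are treated together.
\end{itemize}

\subsection{3-dimensional case}

Here $\Lambda^2V\cong V^*$, and $\chi$ is a $3\times3$ matrix. Its restriction to $q\wedge V$ is degenerate precisely when $(\adj\chi)(q,q)=0$. Thus there is no dispersion equation if and only if $\adj\chi$ is skew-symmetric. An adjugate $3\times3$ matrix cannot have rank 2, so this amounts to $\adj\chi=0$, that is, $\rk\chi\le1$.

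\subsection{4-dimensional case}

\begin{theorem}\label{main}
A medium $\kappa\in\End\Lambda^2V$ has no dispersion equation if and only if it belongs to one of the classes 1--6 of the Introduction. If $\kappa$ is real, all the data defining the class can be chosen real.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency was verified in Section \ref{sec:ex}. For necessity, suppose first that $\kappa$ has a linear polarisation $Aq$, and take $f=\sum c_kt^k$ from Theorem \ref{lin}. Adding a scalar to $A$ does not change $q\wedge Aq$, so we may do this before choosing $f$. There are four possibilities for the degrees of the invariant factors of $A$.

\medskip

\noindent{\bf Case $(2,1,1)$.} After adding a scalar, $A$ has rank one, $Aq=\theta(q)e$. Then $I_A=e\wedge V$, and $\kappa_{A,f}=c_1$ because $\deg f\le1$. This is class 4.

\medskip

\noindent{\bf Case $(2,2)$.} Again $\kappa_{A,f}=c_1$. The space $V$ is the sum of two 2-dimensional cyclic subspaces, with generators $v_1,v_2$. A form satisfying (\ref{self}) vanishes on each of them, and is determined by $\omega(v_1,v_2)$ and $\omega(v_1,Av_2)$. Hence $\dim I_A\ge4$ and $\rk(\kappa-c_1)\le2$. This is class 3.

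\medskip

\noindent{\bf Case $(3,1)$.} After adding a scalar, $V=U\oplus\spn(w)$, where $U$ is cyclic, $Aw=0$, and $A$ has rank two. Let $\im A=\spn(e^1,e^2)\subset U$. A form satisfying (\ref{self}) vanishes on $U$, and $\omega(Ax,w)=\omega(x,Aw)=0$. Thus $e^1,e^2$ lie in its kernel, so $\omega$ is a multiple of $\langle e^1\wedge e^2,\,\cdot\,\rangle$. Since $\deg f\le2$, we obtain
$$
\kappa F=c_1F+c_2A_*F+\langle e^1\wedge e^2,F\rangle\,\Phi
$$
for some $\Phi$. This is class 6.

\medskip

\noindent{\bf Case $(4)$.} The space $V$ is cyclic, so $I_A=\Lambda^2V$, and (\ref{kAf}) gives
$$
\kappa=c_1+c_2A_*+c_3\big((A^2)_*+\Lambda^2A\big).
$$
For $c_3=0$ this is class 1. Let $c_3\ne0$, and let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of the eigenvalues $a_i$ of $A$. Then
$$
(A_*)^t=\sigma_1-A_*,\qquad (A^2)_*+\Lambda^2A=(\Lambda^2A)^t+\sigma_1A_*-\sigma_2 .
$$
By density, it suffices to check these identities for complex diagonal $A$. On $e^1\wedge e^2$ they read
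$$
a_3+a_4=\sigma_1-(a_1+a_2),\qquad a_1^2+a_1a_2+a_2^2=a_3a_4+\sigma_1(a_1+a_2)-\sigma_2,
$$
and both hold. It follows that $\kappa^t=c_3\Lambda^2A+c'A_*+c''$ for some scalars $c',c''$. Since $\Lambda^2(A+\lambda)=\Lambda^2A+\lambda A_*+\lambda^2$, we get
$$
\kappa^t=\alpha+c_3\Lambda^2P,\qquad P=A+c'/c_3 .
$$
If $P$ is invertible, then $(\Lambda^2P)^t=\det P\cdot\Lambda^2(P^{-1})$, and $\kappa$ is in class 2. If $Pe=0$ for some $e\neq0$, then $\kappa^t$ is in class 4, and $\kappa$ is in class 5.

\medskip

Now let $\kappa$ be any medium with no dispersion equation. A constant polarisation $e$ gives the linear polarisation $\theta(q)e$, for any nonzero $\theta\in V^*$, and this falls under Case $(2,1,1)$. By Theorem \ref{deg}, either $\kappa$ has a polarisation of degree at most one, or $\kappa^t$ has a constant polarisation. The first alternative has been dealt with. In the second, $\kappa^t$ is in class 4, so $\kappa$ is in class 5. No extension of scalars was needed to construct the data.
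\end{proof}

Let $Z_j\subset\mathbb C^{36}$ be the Zariski closure of the complex class $j$.

\begin{theorem}\label{comp}
The variety $\{\kappa:\Delta\equiv0\}$ has exactly five irreducible components, $Z_2,\dots,Z_6$. Their dimensions and generic members are described in Table 1.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Components of the variety of media with no dispersion equation}
\medskip
\begin{tabular}{|c|c|c|c|}
\hline
Component & Dimension & Multiplicities of eigenvalues & Least degree of a polarisation\\
\hline
$Z_2$ & 17 & $1,1,1,1,1,1$ & 1\\
$Z_6$ & 19 & $2,2,1,1$ & 1\\
$Z_3$ & 21 & $4,1,1$ & 1\\
$Z_4$ & 22 & $3,1,1,1$ & 0\\
$Z_5$ & 22 & $3,1,1,1$ & 2\\
\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{comp}]
Each class has an irreducible parameter space. Moreover $Z_1\subset Z_2$, since
$$
S_*=\lim_{\varepsilon\to0}\varepsilon^{-1}\big(\Lambda^2(1+\varepsilon S)-1\big).
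$$
We compute the dimensions by recovering the parameters from a generic member.

In class 2 we may take $\rho=1$. The eigenvalues $\lambda_{ij}=\alpha+p_ip_j$ are distinct. The operator $(\kappa-\alpha)^t(\kappa-\alpha)$ is scalar, so
$$
(\lambda_{12}-\alpha)(\lambda_{34}-\alpha)=(\lambda_{13}-\alpha)(\lambda_{24}-\alpha).
$$
This linear equation determines $\alpha$, and then $\Lambda^2P$ determines $P$ up to sign. The dimension is $1+16$.

In class 6 choose $e^1,e^2$ to be eigenvectors of $S$, with eigenvalues $s_1,s_2$, and put $N=\ker S$. Then $\kappa$ has the double eigenvalues $\alpha+s_i$ on $e^i\wedge N$, the simple eigenvalue $\alpha+s_1+s_2$ on $e^1\wedge e^2$, and one further simple eigenvalue $\alpha+\langle e^1\wedge e^2,\Phi\rangle$. The two double eigenspaces determine $N$ and the directions of $e^1,e^2$. The eigenvalues then give $\alpha$ and $S$, and hence the rank-one term. Counting the plane $\spn(e^1,e^2)$, the map $S$, the axion and the rank-one term, we get $4+8+1+6$.

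In classes 3 and 4 the scalar $\alpha$ is the only multiple eigenvalue. Matrices of size $6\times6$ and rank two form a variety of dimension 20, so $\dim Z_3=21$. In class 4 the eigenspace determines $e$ up to scale, and $\kappa-\alpha$ is an arbitrary map $\Lambda^2V/(e\wedge V)\to\Lambda^2V$. Thus $\dim Z_4=\dim Z_5=1+3+18$.

It remains to exclude inclusions. Having an eigenvalue of multiplicity at least $k$ is a closed condition. Together with the dimensions, this shows that neither $Z_2$ nor $Z_6$ lies in another of the five varieties. Class 4 is closed, since the condition that $\kappa$ be scalar on $e\wedge V$ is closed and $e$ ranges over a projective space. The same then holds for class 5. For generic $\kappa$ in class 3, the scalar product is non-degenerate on the 4-dimensional eigenspace. This eigenspace therefore contains no isotropic 3-space, so $Z_3\not\subset Z_4$. Taking adjoints gives $Z_3\not\subset Z_5$. For generic $\kappa$ in class 4 the image of $\kappa-\alpha$ is not isotropic, so $Z_4\ne Z_5$.

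Finally, a constant polarisation exists only in class 4. By the proof of Theorem \ref{main}, a medium with a linear polarisation lies in $Z_2\cup Z_3\cup Z_4\cup Z_6$; here the media with singular $P$ in Case $(4)$ are limits of media of class 2. Together with Theorem \ref{deg}, this gives the last column.
\end{proof}

\noindent{\bf Remark.} For real $\kappa$, a polarisation $a$ produces the solutions $F=d\big(a(\partial)\psi\big)$ of (\ref{Max}), with $\psi$ an arbitrary function. In particular, there are nonzero solutions with compact support in spacetime. Conversely, the Fourier transform of such a solution forces $\Delta$ to vanish on an open set. Thus Theorem \ref{main} also lists all media which admit compactly supported fields. The operator $a(\partial)$ can always be taken of order at most two, and order two is needed for a generic medium of class 5.

\subsection{Skewon-free media in dimensions 4 and 5}

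A skewon-free medium, taken modulo axions, is the equation of a quadratic line complex in $\mathbb P(V)$. It is determined by the biquadratic form
$$
R(q,x)=g_q(x,x)=R(x,q).
$$
As in \cite{FPV}, we present complexes in the form
\begin{equation}
R(q,x)=\sum_{i,j}\phi_{ij}\,\omega^i(q,x)\,\omega^j(q,x),
\label{W}
\end{equation}
where the 2-forms $\omega^i$ span a subspace $W\subseteq\Lambda^2V^*$, and $\phi$ is an arbitrary constant symmetric matrix.

\begin{theorem}\label{free}
Let $n=4$ and $V$ be real or complex, or let $n=5$ and $V$ be complex. A skewon-free medium has no dispersion equation if and only if it has the form (\ref{W}) with
$$
W=\Lambda^2U+W_0,\qquad U\subset V^*,\quad \dim U=k,\quad \dim W_0\le n-1-k,
$$
for some $1\le k\le n-1$.
\end{theorem}

For $n=4$ this says that the medium is in class 3 or 4. That case can also be extracted from the classical list of quadratic complexes in $\mathbb P^3$ \cite{Jess}; we include a short proof because it is needed in Section \ref{sec:nonlin}. For $n=5$ we use the following result.

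\medskip

\noindent{\bf Morin's theorem \cite{Morin,OG}}: {\it An irreducible family of pairwise incident planes in $\mathbb P^5(\mathbb C)$ is contained in one of the following families: the planes through a point; the planes in a hyperplane; the planes meeting a fixed plane in at least a line; one ruling of a smooth quadric; the tangent planes of a Veronese surface; the planes of the conics on a Veronese surface.}

\medskip

\noindent The passage from singular lines of a complex to incident planes, in Step 2 below, comes from the theory of Gushel--Mukai varieties \cite{DK}.

\begin{proof}[Proof of Theorem \ref{free}]
For $W$ as stated, the covectors $\omega(q,\cdot)$, $\omega\in W$, span a space of dimension at most $(k-1)+(n-1-k)=n-2$. This proves sufficiency.

For necessity, note first that a constant polarisation $e$ settles the matter. Indeed, $R$ is then invariant under translation by $e$ in the second argument, and by symmetry in the first. So $R$ descends to $V/\spn(e)$, and we can take $U=e^\perp$, $k=n-1$. From now on we assume that there is no constant polarisation.

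Let $n=4$. If the generic rank of $g_q$ is one, the proof of Theorem \ref{deg} shows that $R$ is a product of two 2-forms. Suppose that it is two. Since $\kappa^t=\kappa$, Theorem \ref{deg} gives a linear polarisation $Aq$. For generic $q$ and small $t$, Lemma \ref{sing} shows that the kernel of $g_{q+tAq}$ contains $\spn(q,Aq)$, and hence equals it. This kernel also contains $A(q+tAq)$. Therefore $A^2q\in\spn(q,Aq)$, and the minimal polynomial of $A$ is quadratic. Only Case $(2,2)$ of Theorem \ref{main} is possible, so $\rk(\kappa-\alpha)\le2$ and we can take $k=1$.

Let $n=5$. Denote by $\mathcal B$ the family of all lines $\ell$ occurring in Lemma \ref{sing}. It is irreducible, being the image of an open subset of a vector bundle. Its lines sweep a dense subset of $\mathbb P^4$, so $\dim\mathcal B\ge3$.

\medskip

\noindent{\bf Step 1.} {\it The theorem holds if all lines of $\mathcal B$ meet a fixed line $L$.}

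In this case the restriction of $g_q$ to $V\times L$ has generic rank one, so that
$$
g_q(x,y)=\xi_q(x)\,\eta_q(y),\qquad y\in L .
$$
The factor $\xi$ is not constant, since $\xi_q(q)=0$. The factor $\eta$ is not constant, since there is no constant polarisation. Thus both are linear, and $\xi_q(x)=\omega(q,x)$ for a 2-form $\omega$. If $y_1,y_2$ is a basis of $L$, the linear forms $\eta_q(y_1),\eta_q(y_2)$ are independent, again because there is no constant polarisation. The symmetry of $g_q$ gives
$$
\omega(q,y_1)\,\eta_q(y_2)=\omega(q,y_2)\,\eta_q(y_1).
$$
Hence $\omega(q,y)=c\,\eta_q(y)$ for all $y\in L$, with a constant $c$.

If $c\ne0$, the derivatives of $R-\omega^2/c$ along $L$ vanish, and this form descends to $V/L$. If $c=0$, then $\omega$ descends to $V/L$, and divides the derivatives of $R$ along $L$ in either argument. Hence $R=R_0+\omega\,\omega'$, where $R_0$ is obtained from $R$ by setting the $L$-coordinates of $q$ and $x$ to zero. The factor $\omega'$ is bilinear, and it is skew-symmetric because $R-R_0$ is symmetric. In both cases the statement holds with $U=L^\perp$, $k=3$.

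\medskip

\noindent{\bf Step 2.} {\it Either Step 1 applies or, after subtracting an axion, $\chi(\,\cdot\,,\ell)=0$ for all $\ell\in\mathcal B$.}

Identify $\Lambda^5V$ with $\mathbb C$. By Lemma \ref{sing}, the functional $\chi(\,\cdot\,,\ell)$ descends to $\Lambda^2(V/\ell)$. Therefore
$$
\chi(F,\ell)=u_\ell\wedge\ell\wedge F
$$
for a unique $u_\ell\in V/\ell$. In $\mathbb Ce^0\oplus V$ consider the 3-dimensional subspace $\Pi_\ell=(e^0+u_\ell)\wedge\ell$, whose intersection with $V$ is $\ell$. For $\ell,m\in\mathcal B$,
$$
\Pi_\ell\wedge\Pi_m=e^0\wedge(u_m-u_\ell)\wedge\ell\wedge m=\big(\chi(\ell,m)-\chi(m,\ell)\big)\,e^0=0 .
$$
We obtain an irreducible family of pairwise incident planes in $\mathbb P^5$, of dimension at least three. The two Veronese families have dimension two, and are excluded. The planes cannot lie in a hyperplane or on a smooth quadric, for then the lines $\ell$ would lie in a hypersurface of $\mathbb P(V)$.

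Suppose that every $\Pi_\ell$ meets a fixed 3-dimensional subspace $T$ in dimension at least two. If $T\subset V$, then all $\ell$ lie in $T$, which is impossible. Otherwise all $\ell$ meet the line $T\cap V$, and Step 1 applies.

By Morin's theorem, the remaining possibility is that all $\Pi_\ell$ contain a fixed nonzero vector. It does not lie in $V$, since it would then be a constant polarisation. So it can be written as $e^0+u$. We subtract from $\chi$ the axion $(F,F')\mapsto u\wedge F\wedge F'$.

\medskip

\noindent{\bf Step 3.} {\it Conclusion.}

Assume the second alternative of Step 2, and let $W\subseteq\Lambda^2V^*$ be the image of $\chi$. Then $R$ has the form (\ref{W}), and $W$ annihilates $\mathcal B$. If $\dim W\le3$, we take $k=1$. Otherwise choose a 4-dimensional subspace $W'\subseteq W$.

Let $q$ be generic, and let $\ell\in\mathcal B$ pass through $q$. The covectors $\omega(q,\cdot)$, $\omega\in W'$, lie in the 3-dimensional space $\ell^\perp$. Thus $q$ is in the kernel of a nonzero element of $W'$. The kernel of a form of rank four is a point of $\mathbb P^4$, and such points fill a set of dimension at most three. The kernel of a form of rank two is a plane. Hence the variety $\{\omega\wedge\omega=0\}\subseteq\mathbb P(W')$ has an irreducible component $\Sigma$, of dimension at least two, whose kernels sweep a dense subset of $\mathbb P^4$.

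Suppose that $\Sigma$ is linear. A linear space of decomposable 2-forms either has a common factor $\theta$, or is $\Lambda^2U$ with $\dim U=3$. In the first case all the kernels lie in $\ker\theta$, which is impossible. In the second case every $\ell\in\mathcal B$ is annihilated by $\Lambda^2U$. It therefore meets the line $U^\perp$, and Step 1 applies.

Suppose that $\Sigma$ is not linear. Then all components of $\omega\wedge\omega$ are multiples of a single irreducible quadric on $W'$. So all squares $\omega\wedge\omega$ are multiples of one nonzero 4-form. Let $e$ span its kernel. A form of rank four has the same kernel as its square, so $e$ is in the kernel of every $\omega\in W'$. Project from $e$ to $\mathbb P^3$. The annihilator of $W'$ in $\Lambda^2(V/\spn(e))$ is 2-dimensional. Hence the lines of $\mathcal B$ which miss $e$ project to a family of dimension at most one, and lie in a hypersurface. It follows that $e\in\ker g_q$ for generic $q$, contrary to our assumption.
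\end{proof}

\subsection{Nonlinear Lagrangians}\label{sec:nonlin}

Let $n=4$, and let $\mathcal L(F)$ be a smooth real function on an open subset of $\Lambda^2V$. The field equations are $dF=dG=0$ with $G=\nabla\mathcal L$, the gradient being taken with respect to $\langle\cdot,\cdot\rangle$. Their linearisation at a constant background $F$ is the skewon-free medium $\kappa(F)=\partial G/\partial F$.

The field equations are trivial for the null Lagrangians
$$
l=\tfrac12\alpha\langle F,F\rangle+\langle c,F\rangle+\beta,\qquad \alpha,\beta\in\mathbb R,\quad c\in\Lambda^2V .
$$
Let $\alpha,c,\beta$ depend on parameters $s=(s^1,\dots,s^r)$. We call $\mathcal L$ an \emph{envelope} of this family if there is a submersion $F\mapsto s(F)$ such that $\mathcal L=l$ and $\partial l/\partial s=0$ at $s=s(F)$.

\begin{theorem}\label{nonlin}
Suppose that $\kappa(F)$ has no dispersion equation for every $F$. Near each point of a dense open set, $\mathcal L$ is an envelope of an $r$-parameter family of null Lagrangians, where either
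\begin{itemize}
\item $r\le2$, or
\item $r=3$, and each level set of $s$ is an open part of an affine space of the form $F_0+e\wedge V$. In this case $\langle dc,dc\rangle=2\,d\alpha\,d\beta$.
\end{itemize}
Conversely, such envelopes have no dispersion equation in any background.
\end{theorem}

The proof adapts the classical argument that a multiple principal curvature is constant along its curvature leaves, see \cite{CR}. Here the leaves may be isotropic, and that case needs separate treatment.

\begin{proof}[Proof of Theorem \ref{nonlin}]
For an envelope we have $\nabla\mathcal L=\alpha F+c$, so $\kappa-\alpha$ vanishes on $\ker ds$. Thus $\kappa$ is in class 3 or 4, which proves the converse.

By Theorem \ref{free}, each $\kappa(F)$ has an eigenvalue $\alpha$ such that the kernel $K$ of $N=\kappa-\alpha$ either has dimension at least four, or equals $e\wedge V$. In the latter case $\im N=K^\perp=K$, so $N^2=0$. In both cases $\alpha$ is the unique eigenvalue of algebraic multiplicity at least four. On a dense open set this multiplicity and the number $r=\rk N$ are locally constant, and there $\alpha$ and $K$ are smooth.

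Let $C$ be the third differential of $\mathcal L$, a symmetric trilinear form. For a section $y$ of $K$ we have $(\partial_xN)y=-N\partial_xy$, whence
\begin{equation}
C(x,y,z)=d\alpha(x)\,\langle y,z\rangle-\langle\partial_xy,Nz\rangle .
\label{C}
\end{equation}
We claim that $d\alpha$ vanishes on $K$.

Let $r\le2$. Formula (\ref{C}) gives $d\alpha(x)\langle y,z\rangle=d\alpha(y)\langle x,z\rangle$ for $x,y,z\in K$. If $d\alpha|_K$ were nonzero, the scalar product on $K$ would have rank at most one. But this rank is at least $2\dim K-6\ge2$.

Let $r=3$, so that $K$ is isotropic. Formula (\ref{C}) gives $C(z,y,x)=0$ for $x,y\in K$ and all $z$. By the symmetry of $C$,
\begin{equation}
d\alpha(x)\,\langle y,z\rangle=\langle\partial_xy,Nz\rangle,\qquad x,y\in K .
\label{iso}
\end{equation}
Take $z$ constant and $y=Nz$. The right-hand side becomes $\frac12\partial_x\langle y,y\rangle=0$. Since $N$ is self-adjoint and nonzero, we can choose $z$ with $\langle Nz,z\rangle\ne0$. The claim follows.

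Now define $c=\nabla\mathcal L-\alpha F$ and $\beta=\mathcal L-\frac12\alpha\langle F,F\rangle-\langle c,F\rangle$. Then
\begin{equation}
dc+F\,d\alpha=N\,dF,\qquad \tfrac12\langle F,F\rangle\,d\alpha+\langle dc,F\rangle+d\beta=0 .
\label{env}
\end{equation}
By the claim, the differential of $F\mapsto(\alpha,c,\beta)$ has kernel $K$. This map therefore has constant rank $r$, and factors locally through a submersion $s$ to $\mathbb R^r$. The second equation in (\ref{env}) is the envelope condition.

For $r=3$, equation (\ref{iso}) now shows that $\partial_xy\in K^\perp=K$ for sections $x,y$ of $K$. So the level sets of $s$ are affine. Finally, (\ref{env}) gives
$$
\langle dc,dc\rangle-2\,d\alpha\,d\beta=\langle N\,dF,N\,dF\rangle=0 .\qedhere
$$
\end{proof}

\noindent{\bf Example.} A function of ${\bf E}\cdot{\bf B}$ gives $r\le1$. A function of ${\bf B}$ alone, with non-degenerate Hessian, gives $r=3$ and $e=dt$.

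\subsection{Remarks on higher dimensions}

When the generic rank of $g_q$ is $n-2$, the proof of Theorem \ref{deg} applies to the minors of that order and gives $\deg a+\deg b\le2n-6$. Already for $n=5$ both polarisations may be quadratic, so the reduction to linear polarisations is special to dimension four.

There are also further sources of examples. For even $n$, every skew-symmetric $\chi$ has no dispersion equation, since $g_q$ is then a skew-symmetric form on the odd-dimensional space $V/\spn(q)$. The curvature tensor of a Riemannian symmetric space of rank at least two is a skewon-free example, since every tangent vector lies in a flat.

\section{Concluding remarks}

In four dimensions, the local linear media with no dispersion equation form six explicit classes and five irreducible components. We have also classified the complex skewon-free media in dimension five and, on a dense open set of backgrounds, the nonlinear Lagrangians in dimension four. The following questions are not answered here.

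\begin{itemize}
\item We do not classify five-dimensional media with a skewon part, or media in dimension $n\ge6$. Our use of Morin's theorem depends both on the symmetry of $\chi$ and on the value $n=5$.

\item For a nonlinear law $G=G(F)$ which is not variational, Theorem \ref{main} restricts the Jacobian matrix $\partial G/\partial F$ at every point. It remains to integrate the resulting first-order systems, one for each row of Table 1.

\item Theorem \ref{comp} describes the zero set of the 35 Tamm--Rubilar cubics. We have not determined whether the ideal they generate is radical.
\end{itemize}

\end{document}
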